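\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Hanani--Tutte theorem for two clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulek, Kyn\v{c}l, Malinovi\'c and P\'alv\"olgyi proved that a graph with two clusters is clustered planar whenever it has a clustered drawing in which independent edges cross evenly. Their proof repairs the drawing cycle by cycle. We give a shorter proof that needs no such repairs. The drawing serves only to show that a few auxiliary graphs are planar, and the rest is an elementary argument about bridges of cycles in planar graphs. Apart from basic plane topology, the only result we assume is the classical Hanani--Tutte theorem.
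\end{abstract}

\section{Introduction}

Planarity can be recognized from the parities of crossings in a drawing. This discovery of Hanani~\cite{Ha34} and Tutte~\cite{Tu70} reduces planarity testing to linear algebra over $\mathbb{Z}_2$, and it has since been carried over to several constrained notions of planarity. One of them is \emph{clustered planarity}~\cite{FCE95}, where prescribed groups of vertices have to be drawn in regions of their own. This note is about the case of two groups.

A \emph{two-clustered graph} $(G,A,B)$ is a finite simple graph $G$ with a partition of $V(G)$ into nonempty sets $A$ and $B$, the \emph{clusters}. Drawings are in general position, as usual: edges avoid all vertices other than their ends, and two edges share only finitely many inner points, each of them a proper crossing. A drawing of $G$ in the plane is \emph{clustered} if there are closed topological discs $\Delta_A$ and $\Delta_B$ with disjoint interiors such that
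\begin{enumerate}[(i)]
\item the vertices lying in $\Delta_A$ and $\Delta_B$ are exactly those of $A$ and $B$, respectively, and
\item no edge meets the boundary of either disc more than once.
\end{enumerate}
If some clustered drawing has no crossings, then $(G,A,B)$ is \emph{c-planar}.

\paragraph{A brief history of the two-cluster case.}
The problem was studied under the name of planar partitions by Biedl, Kaufmann and Mutzel~\cite{BKM98}, and Biedl~\cite{Bi98} solved it in polynomial time. Hong and Nagamochi~\cite{HN18} approached it through two-page book embeddings. The parity criterion, Theorem~\ref{thm:main} below, is due to Fulek, Kyn\v{c}l, Malinovi\'c and P\'alv\"olgyi~\cite{FKMP15}, who also showed that it fails for three clusters. Fulek, Kyn\v{c}l and P\'alv\"olgyi~\cite{FKP17} later remarked, without giving details, that the proof can be simplified with the help of their unified Hanani--Tutte theorem, a strengthening that preserves the rotations at certain vertices. Fulek and Kyn\v{c}l~\cite{FK18} obtained a broad generalization by a much longer argument, which uses the unified theorem as a base case.

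\paragraph{Hanani--Tutte theorem.}
Two edges are \emph{independent} if they have no common end. A drawing is \emph{independently even} if any two independent edges have an even number of crossings. The classical (strong) Hanani--Tutte theorem~\cite{Ha34,Tu70} states that \emph{every graph with an independently even drawing in the plane is planar}.

When applying it, we may let an edge cross itself and let adjacent edges run along each other. Indeed, a small perturbation restores general position, and a self-crossing can be removed by reconnecting the edge locally. Neither operation changes the number of crossings of two independent edges.

\paragraph{Notation.}
We write $G[A]$ for the subgraph induced by $A$. The graph $G/B$ consists of $G[A]$ and one new vertex, adjacent to those vertices of $A$ that have a neighbor in $B$. The graph $G/A$ is defined symmetrically.

Let $C$ be a cycle in $G$. By a \emph{$C$-bridge} we mean a connected component of $G-V(C)$; chords will play no role. The \emph{feet} of a $C$-bridge $K$ are the vertices of $C$ with a neighbor in $K$. If $K$ has at least two feet, they cut $C$ into paths, the \emph{segments} of $K$; each segment includes its two ends. Another $C$-bridge $L$ \emph{overlaps} $K$ if both have at least two feet and no segment of $K$ contains all the feet of $L$. An \emph{ear} of $C$ is a path that joins two distinct vertices of $C$ and has no edge and no inner vertex in $C$. To \emph{add a hub} to $C$ is to add a new vertex adjacent to exactly the vertices of $C$.

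\paragraph{Hanani--Tutte theorem for two clusters.}
We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 2]{FKMP15}}]
\label{thm:main}
Every two-clustered graph that has an independently even clustered drawing is c-planar.
\end{theorem}

Two ideas are taken from~\cite{FKMP15}: reducing each cluster to the boundary of its outer face, and filling the remaining cycles with hubs to reserve room for the deleted parts. The core of the proof in~\cite{FKMP15} is the insertion of the hubs into the independently even drawing. Following the redrawing method of Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS07}, it treats each cycle by correcting the rotations along it, moving bridges out of its mod~2 interior, splitting its vertices, and routing new edges along a self-crossing curve.

We dispense with all four operations. A single curve joining two bridges shows that they do not overlap (Lemma~\ref{lem:parity}(b)), and then the hubs can be added for purely graph-theoretic reasons. Rotations and crossings of adjacent edges never have to be controlled, and neither the weak nor the unified Hanani--Tutte theorem is needed.

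\paragraph{Organization.}
Section~\ref{sec:planar} contains two elementary facts about planar graphs. In Section~\ref{sec:strong} we extract what we need from the drawing and prove Theorem~\ref{thm:main}. Section~\ref{sec:remarks} collects a few remarks.

\section{Two facts about planar graphs}
\label{sec:planar}

In this section graphs are embedded in the sphere. The first fact is a special case of the classical bridge criterion for planarity~\cite{AP61,Tu59}. We prove it for completeness.

\begin{lemma}
\label{lem:hub}
Let $C$ be a chordless cycle in a planar graph $H$. If no $C$-bridge overlaps another, then adding a hub to $C$ leaves $H$ planar.
\end{lemma}

\begin{proof}
We show by induction on the number of $C$-bridges that $H$ can be embedded with one side of $C$ empty; the hub then goes on that side. This is trivial if there is no bridge. A bridge with at most one foot can be added last, as a small picture next to its foot if it has one. So assume that every bridge has at least two feet.

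Pick a bridge $K$ and embed $H[V(C)\cup V(K)]$. Being connected, $K$ lies on one side of $C$. On that side, choose along each segment $S$ of $K$ a thin closed disc $\Lambda_S$ that has $S$ on its boundary and meets the embedded graph only in $S$. We take these discs internally disjoint.

Assign every other bridge to a segment containing all its feet. By induction, the bridges assigned to $S$ can be embedded, together with their edges to $C$, in a disc bounded by $C$. Map this disc onto $\Lambda_S$ by a homeomorphism that fixes $S$. All their feet are in $S$, so this adds these bridges to our embedding without crossings.
\end{proof}

The second fact is a variant of~\cite[Lemmas 6 and 7]{FKMP15}; see also~\cite{BKM98}.

\begin{lemma}
\label{lem:forest}
Let $(H,A,B)$ be a two-clustered graph embedded in the sphere, and suppose that $H[A]$ and $H[B]$ are forests. Then there are disjoint closed discs $\Delta_A$ and $\Delta_B$, containing $H[A]$ and $H[B]$ in their respective interiors, such that each edge between $A$ and $B$ meets each of the two boundaries exactly once.
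\end{lemma}

\begin{proof}
Enclose the trees of $H[A]$ in thin disjoint discs, so that every edge between $A$ and $B$ leaves their union once and does not return. The part $F$ of $H$ outside the open discs consists of $H[B]$ and pendant arcs. It is a forest, so its complement in the sphere is connected. Hence, if there is more than one disc, some two of them are joined by an arc that avoids $F$ and otherwise avoids the discs. A thin band along this arc misses $H$ and merges the two discs into one. Repeat until a single disc $\Delta_A$ remains, and let $\Delta_B$ be the complement of a slightly larger open disc.
\end{proof}

\section{Strong Hanani--Tutte for two clusters}
\label{sec:strong}

The next lemma contains all the information that we take from the drawing, apart from the planarity of $G$. It holds equally with $A$ and $B$ interchanged. Part (a) is essentially~\cite[Lemma 8]{FKMP15}. Drawing an edge along a path, as in part (b), is a standard device; see, for example,~\cite{FKP17}.

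\begin{lemma}
\label{lem:parity}
Suppose that $(G,A,B)$ has an independently even clustered drawing.
\begin{enumerate}[(a)]
\item The graph $G/B$ is planar.
\item If $C$ is a cycle in $G[A]$, and $K$ and $L$ are distinct $C$-bridges each containing a vertex of $B$, then $L$ does not overlap $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $G[A]$ cannot enter the interior of $\Delta_B$, as it would meet the boundary twice. Therefore
\begin{equation}
\text{any two vertices of $B$ can be joined by a curve that avoids $G[A]$.} \tag{$*$}
\end{equation}

(a) Keep the drawing of $G[A]$, and let a vertex $z\in B$ represent the new vertex of $G/B$. For each $u\in A$ with a neighbor in $B$, choose such a neighbor $b$ and draw $uz$ as the edge $ub$ followed by a curve from $b$ to $z$ given by $(*)$. An edge independent of $uz$ belongs to $G[A]$ and is independent of $ub$, so it crosses $uz$ evenly. By the Hanani--Tutte theorem, $G/B$ is planar.

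(b) We may assume that $K$ and $L$ have at least two feet each. Choose vertices $k\in V(K)\cap B$ and $l\in V(L)\cap B$. Let $H$ be the graph formed by $C$, edges from $k$ to all feet of $K$, edges from $l$ to all feet of $L$, and the edge $kl$. Keep the drawing of $C$. Draw each edge $kx$, where $x$ is a foot of $K$, along a path from $k$ to $x$ in $G[V(K)\cup\{x\}]$, and draw the edges from $l$ to the feet of $L$ in the same way. Draw $kl$ using $(*)$.

The edge $kl$ is independent only of the edges of $C$, and it does not meet them. Any other two independent edges of $H$ follow vertex-disjoint paths of $G$, and so they cross evenly. By the Hanani--Tutte theorem, $H$ is planar.

In an embedding of $H$, the edge $kl$ forces $k$ and $l$ to the same side of $C$. The edges from $k$ to $C$ cut this side into regions, one for each segment of $K$. The vertex $l$ lies in one of these regions, so the corresponding segment contains all the feet of $L$.
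\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $(G,A,B)$ have an independently even clustered drawing. By the Hanani--Tutte theorem, $G$ is planar. We trim the clusters, replace each remaining cycle inside a cluster by a star, draw the cluster discs, and finally put back what was removed.

\paragraph{1) Trimming the clusters.}
By Lemma~\ref{lem:parity}(a), $G[A]$ has a plane embedding in which every vertex with a neighbor in $B$ is incident to the outer face. Let $X_A$ be the subgraph forming the boundary of the outer face. No point of $X_A$ lies strictly inside a cycle of $X_A$, which has two consequences.

First, no cycle of $X_A$ has an ear in $X_A$. Indeed, a cycle with an ear consists of three internally disjoint paths, one of which runs inside the cycle formed by the other two. In particular, two distinct cycles of $X_A$ share at most one vertex.

Second, the bounded faces of $X_A$ are exactly the interiors of its cycles. For a cycle $C$ of $X_A$, let $D_C$ be the closed disc that it bounds, and let $P_C$ be the part of $G[A]$ embedded in $D_C$. Every vertex or edge of $G[A]$ that is not in $X_A$ belongs to exactly one $P_C$.

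Do the same for $B$. Let $G'$ be the subgraph of $G$ formed by $X_A$, $X_B$ and all the edges between $A$ and $B$. It is planar, and it inherits an independently even clustered drawing from $G$.

\paragraph{2) Adding the hubs.}
Let $C_1,\dots,C_m$ be all the cycles of $X_A$ and $X_B$. Since $C_i$ has no ear within its own cluster, it is chordless in $G'$, and every $C_i$-bridge of $G'$ with at least two feet contains a vertex of the other cluster. By Lemma~\ref{lem:parity}(b) applied to $G'$, no $C_i$-bridge overlaps another.

Add hubs $h_1,\dots,h_m$ to $C_1,\dots,C_m$, one at a time. For $j\neq i$, the cycle $C_j$ has at most one vertex in $C_i$. Thus $C_j-V(C_i)$ lies in a single $C_i$-bridge, and the common vertex, if there is one, is a foot of that bridge. Adding $h_j$ therefore only enlarges this bridge and changes no set of feet. So Lemma~\ref{lem:hub} applies at every step, and the final graph is planar. Embed it in the sphere. The edges at $h_i$ all lie on one side of $C_i$, so their cyclic order around $h_i$ is the order of their ends along $C_i$.

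\paragraph{3) Drawing the clusters.}
Put each $h_i$ in the cluster containing $C_i$, and erase the edges of $C_1,\dots,C_m$. Each cluster now induces a forest. To see this, note that a cycle $Z$ inside a cluster would have to contain some hub $h_i$. In the path $Z-h_i$, replace each passage through another hub $h_j$ by a path in $C_j$. The result is a walk in $X_A$ or $X_B$ that joins two distinct vertices of $C_i$ and uses no edge of $C_i$. Such a walk contains an ear of $C_i$, a contradiction. Hence Lemma~\ref{lem:forest} provides discs $\Delta_A$ and $\Delta_B$ for the two clusters.

\paragraph{4) Restoring the graph.}
The star centered at $h_i$ lies in the interior of the disc of its cluster. Within this interior, enclose the star in a thin closed disc $R_i$ that has the vertices of $C_i$ on its boundary and contains no point of the graph outside the star. Choose these discs so that they meet only in common vertices. By step 2, the vertices of $C_i$ appear around $R_i$ in their order along $C_i$. So there is a homeomorphism $D_{C_i}\to R_i$ that sends each vertex of $C_i$ to its copy. Replace the star by the image of $P_{C_i}$.

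After doing this for every $i$, we have an embedding of $G$, and nothing has changed outside the interiors of $\Delta_A$ and $\Delta_B$. Stereographic projection from a point outside $G\cup\Delta_A\cup\Delta_B$ turns it into a clustered drawing in the plane with no crossings. \qed

\section{Concluding remarks}
\label{sec:remarks}

The proof uses the cluster discs of the given drawing only through $(*)$ and its counterpart for $A$. So Theorem~\ref{thm:main} remains true for every independently even drawing in which each cluster lies in a single component of the complement of the subgraph induced by the other cluster. The edges between the clusters may pass from one cluster's region to the other any number of times.

The proof also gives a criterion that does not mention drawings. A two-clustered graph $(G,A,B)$ is c-planar if and only if $G$, $G/A$ and $G/B$ are planar and, in every subgraph of $G$, no cycle contained in one cluster has two overlapping bridges that both meet the other cluster. Necessity follows from Lemma~\ref{lem:parity}, and steps 1--4 use nothing else. A characterization by forbidden subgraphs for the closely related problem of partitioned two-page book embedding was given earlier by Hong and Nagamochi~\cite{HN18}.

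Finally, \cite{FKMP15} contains two companion theorems that we do not reprove. One says that the rotation system can be preserved if all pairs of edges cross evenly, and the other deals with hierarchies of connected clusters.

\end{document}
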